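\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{Travel time tomography for fully anisotropic elastic planar media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study travel time tomography for planar elastic media with no material symmetry. The $qP$ travel times between boundary points form one function of two variables, while the stiffness tensor field consists of six. Nevertheless, we prove that every homogeneous medium whose slowness quartic is nonsingular is determined by these data among all nearby smooth stiffness tensor fields, with no gauge freedom. On a disc the same data determine slowly varying analytic fields. Some condition on the medium is necessary: every homogeneous isotropic medium admits arbitrarily small, smooth, non-elliptic inclusions that change neither the $qP$ nor the $qS$ lens data. In particular, simple elastic Finsler metrics need not be boundary rigid. The uniqueness proofs continue the eikonal equation along the complex slowness curve.
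\end{abstract}

\maketitle

\section{Introduction}

We show that the travel times of the fastest wave alone can determine all six elastic moduli of a planar body. A count of unknowns suggests that this is impossible. In the plane a given spatial frequency of the medium is seen by one direction of rays, so the $qP$ rays detect one linear combination of the six moduli at that frequency. The known cases point the same way. Ilmavirta, Saksala and Schl\"uter~\cite{ISS} treated media whose slowness curves consist of a circle and an ellipse, and found an infinite-dimensional gauge freedom even when both waves are measured.

The count fails because the slowness curve is algebraic. A real direction is tangent to a nonsingular quartic at twelve complex points, which form six antipodal pairs, and we show that the real $qP$ data carry information about all of them. We obtain three results:
\begin{itemize}
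\item[(1)] Homogeneous media outside an explicit proper algebraic set are locally rigid.
\item[(2)] Slowly varying analytic media near them are uniquely determined.
\item[(3)] Homogeneous isotropic media hide fully anisotropic inclusions.
\end{itemize}

We write $d_c(x,y)$ for the $qP$ travel time between $x,y\in\partial\Omega$ in the medium with stiffness tensor field~$c$. This function and the notion of a nonsingular tensor are defined in Section~\ref{sec:setup}. Our main result is the following.

\begin{theorem}[Rigidity of homogeneous media]\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded convex domain whose boundary is smooth and has positive curvature, and let $c_0$ be a nonsingular constant stiffness tensor. There is an integer $N$ such that for every $M>0$ there is $\eps_0>0$ with the following property. If $c$ is a smooth stiffness tensor field on $\bar\Omega$ with
\[
\|c-c_0\|_{C^N(\bar\Omega)}\le M,\qquad \sup_{\bar\Omega}|c-c_0|<\eps_0,\qquad d_c=d_{c_0},
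\]
then $c=c_0$.
\end{theorem}

\begin{remark}\label{rem:sharp}
The field $c$ is not assumed to have any symmetry, to be analytic, or to agree with $c_0$ near the boundary. Every neighbourhood of an elliptic tensor contains nonsingular ones. Hence, for homogeneous media, an arbitrarily small generic departure from ellipticity removes the local gauge freedom of~\cite{ISS}. Some closeness to $c_0$ is needed, because of the anomalous companions of~\cite{dHILV,ISS}. For example, in Voigt notation the two nonsingular tensors with $c_{11}=c_{22}=3$, $c_{33}=1$, $c_{13}=c_{23}=0$ and $c_{12}\in\{0,-2\}$ have the same slowness curve.
\end{remark}

\subsection{Anisotropic planar elasticity}\label{sec:setup}

An \emph{elastic tensor} is an array with $c_{ijkl}=c_{jikl}=c_{klij}$, where the indices take the values $1,2$. These form a six-dimensional space. For $2\times2$ matrices we write $c(E,E')=c_{ijkl}E_{ij}E'_{kl}$, with summation over repeated indices. A \emph{stiffness tensor} is a real elastic tensor with $c(E,E)>0$ for all real symmetric $E\ne0$. Travel times depend only on the ratio of stiffness to density, so we take the density to be~$1$.

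The Christoffel matrix and the slowness polynomial are
\[
\Gamma_c(\xi)_{il}=c_{ijkl}\xi_j\xi_k,\qquad P_c(\xi)=\det(\Gamma_c(\xi)-I).
\]
For a field we write $P_c(x,\xi)=P_{c(x)}(\xi)$. For real $\xi\ne0$ let $\lambda_+\ge\lambda_->0$ be the eigenvalues of $\Gamma_c(\xi)$. The real slowness curve consists of the \emph{inner oval} $\{\lambda_+=1\}$, which governs $qP$ waves, and the \emph{outer oval} $\{\lambda_-=1\}$, which governs $qS$ waves. The $qP$ Finsler norm of a vector $v$ at $x$ is $\max\{\xi\cdot v:\lambda_+(x,\xi)\le1\}$. We let $d_c$ be the restriction to $\partial\Omega\times\partial\Omega$ of the distance function of this norm on~$\bar\Omega$.

\begin{definition}
A stiffness tensor $c$ is \emph{nonsingular} if the homogenization of $P_c$ defines a nonsingular quartic in $\C\mathbb P^2$.
\end{definition}

By Lemma~\ref{lem:nonsing} this means that neither of the binary quartics $\det\Gamma_c$ and $(\tr\Gamma_c)^2-4\det\Gamma_c$ has a repeated factor. The condition is Zariski open, and Remark~\ref{rem:sharp} gives examples. It allows a nonconvex outer oval. Elliptic tensors, including the isotropic ones, are singular because their slowness curves are reducible.

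\subsection{Further results}

Our second theorem compares two variable media.

\begin{theorem}[Slowly varying analytic media]\label{thm:analytic}
Let $\Omega$ be the unit disc and let $c_0$ be a nonsingular constant stiffness tensor. There are $R,\eps>0$ with the following property. Suppose that two stiffness tensor fields $c_1,c_2$ on $\bar\Omega$ extend holomorphically to the ball $\{|x|<R\}\subset\C^2$ and satisfy $|c_i-c_0|<\eps$ there. If $d_{c_1}=d_{c_2}$, then $c_1=c_2$.
\end{theorem}

After rescaling, any real-analytic field satisfies this hypothesis on a sufficiently small disc about a point where it is nonsingular.

Simple Finsler metrics are not boundary rigid~\cite{Iv}. It is pointed out in~\cite{IKK,ISS} that the known counterexamples do not settle the question for Finsler metrics that come from elasticity. The next theorem does. The lens data of a wave consist of the exit point, the exit direction and the travel time of each of its rays.

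\begin{theorem}[Invisible inclusions]\label{thm:invisible}
Let $\Omega$ be the unit disc and let $c_0$ be a constant isotropic stiffness tensor. Every $C^\infty$ neighbourhood of $c_0$ contains a field $c$ such that
\begin{enumerate}
\item $c=c_0$ for $|x|\ge1/2$;
\item $c$ and $c_0$ have the same $qP$ and $qS$ lens data;
\item on a nonempty open set $c(x)$ is nonsingular and its $qP$ norm is not Riemannian.
\end{enumerate}
\end{theorem}

\subsection{Our scope}

Theorems~\ref{thm:main} and~\ref{thm:analytic} are local in the space of media. We do not prove uniqueness for two arbitrary smooth fields, even when both are close to~$c_0$. We also do not know whether a nonsingular homogeneous medium can hide a large inclusion. The proofs use analytic continuation, and we claim no stability estimate.

\subsection{Structure of the paper}

Let $P=P_{c_0}$, $b=\nabla P$ and $f=c-c_0$. The equality $d_c=d_{c_0}$ says, in effect, that the problem
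\begin{equation}\label{eq:eik}
P_c(x,\theta+\nabla u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
is solvable for every $\theta$ on the inner oval of~$c_0$. Let $\dot P_f=\frac{d}{dt}P_{c_0+tf}|_{t=0}$. To first order, solvability means that the Fourier transform of $f$ satisfies $\dot P_{\hat f(k)}(\theta)=0$ whenever $k\cdot b(\theta)=0$.

In Section~\ref{sec:curve} we show that these conditions at all twelve complex points $\theta$ force $\hat f(k)=0$. We also show that the points can be approached from the inner oval through values of $\theta$ for which $b(\theta)\cdot\nabla$ is elliptic, except for those on concave arcs of the outer oval. In Section~\ref{sec:start} we deduce from the data that~\eqref{eq:eik} is solvable for some non-real~$\theta$. Section~\ref{sec:proof} continues these solutions, treats the concave arcs by a positivity property of the quadratic term, and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:analytic} and~\ref{thm:invisible} are proved in Sections~\ref{sec:analytic} and~\ref{sec:invisible}. Appendix~\ref{app} contains a Carleman estimate.

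\subsection{Related work}

Simple Riemannian surfaces are boundary rigid~\cite{PU}, and in higher dimensions rigidity holds under a convex foliation condition~\cite{SUV}. For Finsler metrics, Lam and Zhou~\cite{LZ} study rigidity within a conformal class, where the unknown is a single function. For transversely isotropic media in three dimensions, some of the parameters can be recovered from travel times~\cite{dHUV,Zou}. There each frequency is seen by a circle of real directions, which is not so in the plane.

Stronger data have also been used. Travel times from interior sources determine the $qP$ geometry~\cite{dHILS}. Full wave measurements give rigidity of homogeneous media among isotropic ones~\cite{ISY}, linearized uniqueness for anisotropic perturbations of an isotropic medium~\cite{LMOSZ}, and generic determination at the boundary~\cite{ISSW}. We know of no earlier uniqueness theorem for all six planar moduli from boundary travel times.

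Several ingredients of our proofs have precedents. That one polarization determines the whole slowness surface, by irreducibility, is due to de Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado~\cite{dHILV}. Their result concerns a single tensor, whereas our data give only integrals along rays. Complexifying the direction of a ray is a classical device in planar tomography~\cite{No,BP}. Carleman weights in the angular Fourier modes were used by Paternain and Salo~\cite{PS}. The concluding interpolation argument follows Stefanov and Uhlmann~\cite{SU}, and Theorem~\ref{thm:invisible} rests on the Abel inversion of Herglotz~\cite{He}.

\subsection*{AI disclosure} This paper was written by an AI system. The proofs use no computer algebra.

\section{Tangent lines of the complex slowness curve}\label{sec:curve}

For a constant stiffness tensor $c_0$ write $\Gamma=\Gamma_{c_0}$, $D=\det\Gamma$ and $T=\tr\Gamma$, so that $P=D-T+1$. Put $q=\Gamma_{11}-\Gamma_{22}+2i\Gamma_{12}$, and let $\bar q$ be the quadratic form with conjugate coefficients. Then $T^2-4D=q\bar q$. We denote the rotation by $\pi/2$ by~$J$.

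\begin{lemma}\label{lem:nonsing}
The tensor $c_0$ is nonsingular if and only if neither $D$ nor $q\bar q$ has a repeated factor.
\end{lemma}

\begin{proof}
The homogenization is $D-Tz^2+z^4=\frac14\bigl((2z^2-T)^2-q\bar q\bigr)$. Its $z$-derivative vanishes when $z=0$ or $2z^2=T$. In the first case the singular points are given by $\nabla D=0$, and in the second by $\nabla(q\bar q)=0$.
\end{proof}

From here until the end of Section~\ref{sec:analytic} the tensor $c_0$ is nonsingular. Its projective slowness curve $\Sigma$ is a connected compact Riemann surface. The real points of $\Sigma$ are the two ovals, which are disjoint. We orient them counterclockwise and denote their curvature by~$\kappa$. A tangent line of the inner oval meets the outer oval at least twice. By B\'ezout's theorem the inner oval therefore has no flex, and $\kappa>0$ on it.

Since $\lambda_\pm>0$, the ratio $\xi_2/\xi_1$ lies in $\R\cup\{\infty\}$ only at real points of~$\Sigma$. The non-real points thus form two conjugate halves
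\[
\Sigma^\pm=\{\pm\im(\xi_2/\xi_1)>0\}.
\]
Each half is connected, being homeomorphic to the interior of the quotient of $\Sigma$ by conjugation.

The slope of the tangent line, $G=-\partial_1P/\partial_2P$, is a meromorphic function of degree $12$ on~$\Sigma$. At the four points at infinity Euler's identity gives $G=\xi_2/\xi_1$, which is not real. The finite critical points of $G$ are the flexes, where $G$ has the local form $z\mapsto z^2$ or $z\mapsto z^3$. For $k\in\R^2\setminus\{0\}$ let
\[
\Theta(k)=G^{-1}(k_2/k_1)=\{\theta\in\C^2:P(\theta)=0,\ k\cdot b(\theta)=0\}.
\]
The union of these sets is compact in~$\C^2$.

\subsection{The region reached from the inner oval}

\begin{lemma}\label{lem:flex}
Every flex in $\Sigma^+$ satisfies $\im G>0$.
\end{lemma}

\begin{proof}
Consider a line with direction $k\in\C^2$, where $\im(k_2/k_1)<0$. It contains exactly one real point~$y$. We count with multiplicity the points of $\Sigma^+$ on the line $ty+\C k$, for $0\le t\le1$. At $t=0$ there are none. The count can change only when $ty$ lies on an oval, which happens at most twice. The intersection at that real point is transversal, so the count changes by at most one. Hence the original line meets $\Sigma^+$ at most twice.

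The tangent at a flex meets $\Sigma$ there at least three times, so it cannot be such a line. If its direction were real, a small rotation about the flex would give such a line with three intersections in~$\Sigma^+$.
\end{proof}

In particular only real flexes have a real tangent direction. Let $\alpha(k)$ be the angular distance from $k$ to the finite set of tangent directions at real flexes, and put $\alpha=1$ if there are none. If $\alpha(k)>0$, then $\Theta(k)$ consists of twelve distinct points. Write $\partial_k=k\cdot\partial_\xi$. For $|k|=1$ and $\theta\in\Theta(k)$ the number $|\partial_k^2P(\theta)|$ is comparable to the spherical derivative of $G$ at~$\theta$. The local form of $G$ therefore gives
\begin{equation}\label{eq:alpha}
|\partial_k^2P(\theta)|\ge C^{-1}\alpha(k)^{2/3}.
\end{equation}

\begin{proposition}\label{prop:connected}
The set $U=\{\theta\in\Sigma^+:\im G(\theta)>0\}$ is connected. It contains all points of $\Sigma^+$ near a real point with $\kappa>0$. If $\theta\in\Theta(k)$ is not a real point with $\kappa<0$, then $\theta$ or $\bar\theta$ lies in~$\partial U$.
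\end{proposition}

\begin{proof}
Along an oval $\xi_2/\xi_1$ increases, while $G$ increases where $\kappa>0$ and decreases where $\kappa<0$. So on the adjacent part of $\Sigma^+$ the function $\im G$ has the sign of~$\kappa$. The second and third claims follow from this and from the local form of~$G$.

The preimage of a regular value in the upper half-plane has, say, $n_+$ points in $\Sigma^+$, and that of a regular value in the lower half-plane has~$n_-$. By conjugation $n_++n_-=12$. Each oval is mapped to $\R\cup\{\infty\}$ with degree $2$, so $n_+-n_-=4$ by the argument principle. Thus $n_-=4$. By Lemma~\ref{lem:flex} the set $\Sigma^+\cap\{\im G<0\}$ is an unramified covering of the lower half-plane. It consists of four discs $W_1,\dots,W_4$. The inverse branches of $G$ are algebraic, so $G$ maps each closure $\overline{W_j}$ homeomorphically onto the closed half-plane. The closures are disjoint, since by the local form of $G$ at most one sector of $\Sigma^+\cap\{\im G<0\}$ abuts any point.

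Each $\partial W_j$ contains a point whose tangent line is real. Indeed, for a real unit vector $n$ let $\theta(n)=\theta(-n)$ be the point of $\partial W_j$ with tangent direction~$Jn$. Its tangent line is $\{\xi:\xi\cdot n=\theta(n)\cdot n\}$, and the continuous odd function $\im\theta(n)\cdot n$ has a zero. Such a point either is real with $\kappa\le0$, or is the contact point in $\Sigma^+$ of a real bitangent with two conjugate contact points.

Call these contact points and the connected components of $\{\kappa\le0\}$ the \emph{special sets}. Klein's formula~\cite{Kl,Wa} for a nonsingular real quartic states that $i+2t=8$. Here $i$ counts the real flexes with multiplicity and $t$ counts the real bitangents with non-real contact points. Each component of $\{\kappa\le0\}$ contributes at least $2$ to~$i$, so there are at most four special sets.

A double zero of $\kappa$ cannot lie inside a concave arc, because its tangent line has contact of order four and would meet the oval again. Hence each component of $\{\kappa\le0\}$ is a point, or an arc with $\kappa<0$ in its interior. It follows that each special set lies in exactly one~$\partial W_j$. As there are four discs, each $\partial W_j$ contains exactly one special set. Thus $\overline{W_j}$ meets the boundary of $\Sigma^+$ in an arc, a point, or not at all. Removing disjoint closed discs of this kind from the connected surface $\Sigma^+$ leaves it connected, and what remains is~$U$.
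\end{proof}

Fix small closed discs in $U$ around its points at infinity. Let $U_\delta$ be the set of points of $U$ outside these discs at which $\im G/(1+|G|^2)>\delta$.

\begin{corollary}\label{cor:Udelta}
For small $\delta>0$ the set $U_\delta$ is connected, and each point of $\partial U$ is within distance $C\delta^{1/3}$ of it. For $\theta\in U_\delta$ and $\eta\in\R^2$ we have $|b(\theta)\cdot\eta|\ge C^{-1}\delta|\eta|$.
\end{corollary}

\begin{proof}
The map $G$ is a proper branched covering of the upper half-plane by~$U$. For small $\delta$ the disc $\{\im z>\delta(1+|z|^2)\}$ contains all its critical values, so the preimage of this disc is connected. It stays connected when the small discs are removed. The distance bound follows from the local form of~$G$, and the last inequality from the definition of~$G$.
\end{proof}

\subsection{Twelve points determine a perturbation}

For an elastic tensor $f$ the polynomial $\dot P_f$ is linear in~$f$, even in~$\xi$, of degree at most four, and zero at $\xi=0$.

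\begin{proposition}\label{prop:twelve}
There are $C,m_1>0$ such that for all complex elastic tensors $f$ and all $k\in\R^2\setminus\{0\}$,
\[
\alpha(k)^{m_1}|f|^2\le C\sum_{\theta\in\Theta(k)}|\dot P_f(\theta)|^2.
\]
\end{proposition}

\begin{proof}
Count the points with multiplicity. The least eigenvalue of the Hermitian form on the right is then a continuous semialgebraic function on the circle $|k|=1$. By the \L ojasiewicz inequality it suffices to show that the form is definite when $\alpha(k)>0$.

Suppose that $\dot P_f=0$ on $\Theta(k)$. This set is invariant under conjugation, so we may assume that $f$ is real. The curves $P=0$ and $\partial_kP=0$ meet transversally in twelve finite points. By Max Noether's theorem $\dot P_f=a_0P+(a_1+\ell\cdot\xi)\partial_kP$, with real $a_0,a_1,\ell$. Evenness gives $a_1=0$, and evaluation at the origin gives $a_0=0$. Thus $\dot P_f$ is the derivative of $P$ along the vector field $\xi\mapsto A\xi$, where $A=k\ell^T$.

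Put $M(\xi)=\Gamma_f(\xi)-d\Gamma(\xi)[A\xi]$. This is a symmetric matrix of real quadratic forms, and the variation of $\Gamma$ in the direction $M$ changes neither $T$ nor~$D$. Hence $\tr M=0$, and the form $m=M_{11}-M_{22}+2iM_{12}$ satisfies $m\bar q+\bar mq=0$. By Lemma~\ref{lem:nonsing} the forms $q$ and $\bar q$ are coprime, so $m$ is a purely imaginary multiple of~$q$. This means that $M=a(\Gamma J-J\Gamma)$ for some $a\in\R$.

We have $c_0(v\xi^T,v\xi^T)=v\cdot\Gamma(\xi)v$. A quadratic form on $2\times2$ matrices that vanishes on those of rank one is a multiple of the determinant. Therefore
\[
f(E,E)=2c_0(E,EA^T+aJE)+t\det E
\]
for some $t\in\R$ and all~$E$. Elastic tensors annihilate~$J$, so the choice $E=J$ gives $t=0$. Polarizing with $J$ now gives $c_0(E,JA^T-aI)=0$ for all~$E$. By positivity $JA^T-aI$ is antisymmetric, so $A$ is a real linear combination of $I$ and~$J$. Since $\det A=0$, we get $A=0$. Then $a=0$ and $f=0$.
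\end{proof}

\section{From travel times to complex eikonals}\label{sec:start}

In this section and the next, $\Omega$ is as in Theorem~\ref{thm:main}, $c$ is smooth, and $d_c=d_{c_0}$. We put
\[
f=c-c_0,\qquad \eps=\|f\|_{C^4(\bar\Omega)},
\]
and assume that $\eps$ is small and positive. Unless stated otherwise, constants depend only on $\Omega$ and~$c_0$.

Let $v(\varphi)=(\cos\varphi,\sin\varphi)$. Let $\xi(x,\varphi)$ and $\xi_0(\varphi)$ be the points with outer normal $v(\varphi)$ on the inner ovals of $c(x)$ and~$c_0$. By the implicit function theorem they extend holomorphically to a fixed strip $|\im\varphi|\le\rho$, where $\xi-\xi_0$ is $O(\eps)$ with four $x$-derivatives. The $qP$ rays are the projections of the Hamiltonian trajectories of $P_c$ on the inner ovals. Parametrized by Euclidean arc length, these trajectories are the integral curves on $\bar\Omega\times\mathbb S^1$ of
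\[
X=v(\varphi)\cdot\nabla_x+A(x,\varphi)\partial_\varphi.
\]
The curvature $A$ is holomorphic in the strip and is $O(\eps)$ with three $x$-derivatives. For a nonvanishing function $\nu(x,\varphi)$ we have, also for complex~$\varphi$,
\begin{equation}\label{eq:ham}
v=\nu\,\partial_\xi P_c(x,\xi),\qquad X\xi=-\nu\,\partial_xP_c(x,\xi).
\end{equation}

The rays are close to straight lines, so the geometry is simple. That is, $\partial\Omega$ is strictly convex for the rays, and two boundary points $x\ne y$ are joined by a unique ray, whose length is $d_c(x,y)$. By the first variation formula, $d_c$ determines the tangential components of $\xi$ at both ends of this ray.

\begin{lemma}\label{lem:first}
There is a smooth map $w\colon\bar\Omega\times\mathbb S^1\to\mathbb S^1$ close to $\varphi$ with $Xw=0$. On $\partial\Omega$ the function $w-\varphi$ extends holomorphically to a fixed strip and is $O(\eps)$ there with four tangential derivatives. Moreover, if $\tau$ is the unit tangent of~$\partial\Omega$,
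\begin{equation}\label{eq:snell}
\xi_0(w(x,\varphi))\cdot\tau=\xi(x,\varphi)\cdot\tau,\qquad x\in\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\partial\Omega$ write $\tau=v(\varphi_x)$, $p=\xi(x,\varphi)\cdot\tau$ and $p_0=\xi_0(\varphi)\cdot\tau$. Both $\partial_\varphi p$ and $\partial_\varphi p_0$ are negative multiples of $\sin(\varphi-\varphi_x)$. Both functions have the extreme values $\pm l$, where $l=\lim_{y\to x}d_c(x,y)/|x-y|$ is the Finsler norm of~$\tau$. Hence
\[
l^2-p^2=h^2\sin^2(\varphi-\varphi_x),\qquad l^2-p_0^2=h_0^2\sin^2(\varphi-\varphi_x)
\]
with positive analytic functions $h,h_0$. By the maximum principle $h-h_0$ is $O(\eps)$ in a fixed strip, with four tangential derivatives. The formula $le^{ia}=p+ih\sin(\varphi-\varphi_x)$ defines an analytic diffeomorphism $a(x,\cdot)$ of the circle, and we define $a_0$ likewise. Then $\sigma=a_0^{-1}\circ a$ satisfies the stated bounds and~\eqref{eq:snell}, and it maps inward directions to inward directions.

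By the first variation formula, the value of $\sigma$ at either end of a ray is the direction of the straight chord with the same endpoints. In particular the two values agree. Extend $X$ slightly beyond~$\bar\Omega$. By strict convexity the map from $\partial\Omega\times\mathbb S^1$ to the surface of all rays has a fold at the tangential directions, and it is a local diffeomorphism elsewhere. By Whitney's theorem on even functions, $\sigma$ is the pullback of a smooth function of the ray; compare~\cite{PU}. This function gives~$w$.
\end{proof}

The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:carleman}
For each $\rho>0$ there are $\eps_1,\rho_1,C>0$ with the following property. Let $A$ and $r$ be smooth on $\bar\Omega\times\{|\im\varphi|\le\rho\}$, and holomorphic and $2\pi$-periodic in~$\varphi$. Suppose that $A$ is real for real $\varphi$ and $|A|+|\nabla_xA|\le\eps_1$. If $z\in C^\infty(\bar\Omega\times\mathbb S^1)$ vanishes on $\partial\Omega\times\mathbb S^1$ and $Xz=r$, then $\varphi\mapsto z(\cdot,\varphi)$ extends to a holomorphic $H^1_0(\Omega)$-valued function on $|\im\varphi|<\rho_1$, bounded by $C\sup|r|$.
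\end{lemma}

\begin{proposition}\label{prop:start}
There is a nonempty open set $U'\subset U$, independent of~$c$, such that for $\theta\in U'$ problem~\eqref{eq:eik} has a solution with $\|u\|_{H^3(\Omega)}\le C\eps$.
\end{proposition}

\begin{proof}
Extend the boundary values of $w-\varphi$ to a function $s$ on $\bar\Omega$, by keeping them constant along normals and multiplying by a fixed cutoff. Then $z=w-\varphi-s$ vanishes on the boundary and $Xz=r$, where $r=-A-Xs$ is $O(\eps)$ with three $x$-derivatives in a fixed strip. So Lemma~\ref{lem:carleman} applies.

For $0<\im\varphi<\rho_1$ we have $v(\varphi)\cdot\nabla z=r-A\partial_\varphi z$, and $v(\varphi)\cdot\nabla$ is elliptic. Apply the conjugate operator and use regularity for the Dirichlet problem and Cauchy estimates in~$\varphi$. This gains one $x$-derivative each time we shrink the domain of~$\varphi$. After three steps, $w-\varphi$ is holomorphic and $O(\eps)$ in $H^4(\Omega)\subset C^2(\bar\Omega)$ on a fixed disc in the upper half-plane. We take this disc so close to the real axis that $\xi_0$ maps it into~$U$.

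For $\psi$ in a smaller disc, solve $w(x,\varphi(x))=\psi$. Put $\zeta(x)=\xi(x,\varphi(x))$ and $\theta=\xi_0(\psi)$. Then $\|\zeta-\theta\|_{C^2}\le C\eps$ and $P_c(x,\zeta)=0$. From $Xw=0$ we get $v\cdot\nabla\varphi(x)=A$, so $v_i\partial_i\zeta_j=-\nu\partial_{x_j}P_c$ by~\eqref{eq:ham}. Differentiating $P_c(x,\zeta)=0$ gives $v_i\partial_j\zeta_i=-\nu\partial_{x_j}P_c$. Since $v\ne0$, it follows that $\partial_1\zeta_2=\partial_2\zeta_1$. By~\eqref{eq:snell} the tangential component of $\zeta-\theta$ vanishes on~$\partial\Omega$. Hence $\zeta=\theta+\nabla u$ with $u|_{\partial\Omega}=0$.
\end{proof}

\section{Continuation along the slowness curve}\label{sec:proof}

Write $L_\theta=b(\theta)\cdot\nabla$ and $F(x,\xi)=\dot P_{f(x)}(\xi)$. For $\theta\in\Sigma\cap\C^2$ we have
\begin{equation}\label{eq:expand}
P_c(x,\theta+\nabla u)=L_\theta u+F(x,\theta)+Q_\theta(u),
\end{equation}
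where $Q_\theta(u)$ is a polynomial in $(\theta,f,\nabla u)$ that vanishes to second order in $(f,\nabla u)$.

For $\theta\in U_\delta$ and $h\in H^2(\Omega)$, let $\Lambda_\theta h\in H^3\cap H^1_0(\Omega)$ be the solution $u$ of $\bar L_\theta L_\theta u=\bar L_\theta h$. Then $\Lambda_\theta L_\theta=I$ on $H^3\cap H^1_0$. The operator $\bar L_\theta L_\theta$ has real constant coefficients and ellipticity constant at least $C^{-1}\delta^2$. The constants in the standard regularity estimates are polynomial in the ellipticity ratio, so $\|\Lambda_\theta\|\le C\delta^{-m_0}$ for an absolute integer $m_0\ge1$. We define $\delta$ and $\gamma$ by
\[
\delta^{m_0}=\eps^{1/8},\qquad \delta^{1/3}=\eps^\gamma,\qquad\text{that is,}\quad \gamma=1/(24m_0).
\]

\begin{proposition}\label{prop:cont}
For every $\theta\in U_\delta$ problem~\eqref{eq:eik} has a solution $u_\theta$ with $\|u_\theta\|_{H^3}\le\eps^{3/4}$. If $\theta$ stays in a compact set independent of~$\delta$, then $\|u_\theta\|_{H^3}\le C\eps$.
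\end{proposition}

\begin{proof}
Let $\mathcal B$ be the closed ball of radius $\eps^{3/4}$ in $H^3\cap H^1_0$. Let $O$ be the interior of the set of $\theta\in U_\delta$ for which~\eqref{eq:eik} has a solution in~$\mathcal B$. By Proposition~\ref{prop:start}, $O$ is not empty. Take $\theta_0\in\bar O\cap U_\delta$ and consider the equation
\[
u=-\Lambda_{\theta_0}\bigl((L_\theta-L_{\theta_0})u+F(\cdot,\theta)+Q_\theta(u)\bigr).
\]
Since $H^2(\Omega)$ is an algebra, $Q_\theta\colon\mathcal B\to H^2$ has size $O(\eps^{3/2})$ and Lipschitz constant $O(\eps^{3/4})$. For $\theta$ in a small disc about $\theta_0$ the right side is therefore a contraction of~$\mathcal B$. Its fixed point is holomorphic in~$\theta$, and so is the residual $P_c(x,\theta+\nabla u)$ of the fixed point. Every solution of~\eqref{eq:eik} in $\mathcal B$ is a fixed point. Hence the residual vanishes on the part of the disc that lies in~$O$, and therefore on the whole disc. Thus $\theta_0\in O$, and $O=U_\delta$ by Corollary~\ref{cor:Udelta}. On a fixed compact set $\|\Lambda_\theta\|\le C$, which gives the last claim.
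\end{proof}

Extend $f$ and $u_\theta$ by zero, and put $\hat F(k,\xi)=\int e^{-ik\cdot x}F(x,\xi)\,dx=\dot P_{\hat f(k)}(\xi)$. Since $\partial\Omega$ has positive curvature, the divergence theorem and stationary phase give
\begin{equation}\label{eq:decay}
|\hat f(k)|\le C\eps(1+|k|)^{-3/2},\qquad k\in\R^2.
\end{equation}
We call $\theta\in\Theta(k)$ \emph{concave} if it is real with $\kappa(\theta)<0$, and \emph{accessible} otherwise.

\begin{lemma}\label{lem:accessible}
If $\theta_*\in\Theta(k)$ is accessible, then $|\hat F(k,\theta_*)|\le C\eps^{1+\gamma/10}(1+|k|)^{-5/4}$.
\end{lemma}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:acc}
|\hat F(k,\theta_*)|\le C\eps^{1+\gamma}(1+|k|)
\end{equation}
and take a weighted geometric mean with~\eqref{eq:decay}. The bound~\eqref{eq:acc} is trivial for $|k|>\eps^{-\gamma}$, so let $|k|\le\eps^{-\gamma}$. As $f$ is real, $\hat F(k,\bar\theta_*)$ is the conjugate of $\hat F(-k,\theta_*)$. By Proposition~\ref{prop:connected} we may thus assume that $\theta_*\in\partial U$.

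Choose $\theta\in U_\delta$ with $|\theta-\theta_*|\le C\eps^\gamma$. Write $k=\lambda Jb(\theta_*)$ with $\lambda\in\C$, and put $k'=\lambda Jb(\theta)$. Then $k'\cdot b(\theta)=0$ and $|k'-k|\le C\eps^\gamma|k|\le C$. Multiply~\eqref{eq:expand} by the bounded function $e^{-ik'\cdot x}$ and integrate. The term $L_\theta u_\theta$ contributes nothing, so $|\hat F(k',\theta)|\le C\eps^{3/2}$. Replacing $(k',\theta)$ by $(k,\theta_*)$ changes $\hat F$ by at most $C\eps^{1+\gamma}(1+|k|)$.
\end{proof}

If the outer oval is convex, all points are accessible and the next lemma follows at once. Concave points cannot be approached through~$U$. We detect them as poles of the quadratic term of the eikonal equation.

\begin{lemma}\label{lem:concave}
We have $\displaystyle\int_{\R^2}\sum_{\theta\in\Theta(k)}|\hat F(k,\theta)|^2\,dk\le C\eps^{2+\gamma/5}$.
\end{lemma}

\begin{proof}
\textbf{Step (1): A test function.} Choose a non-vertical real line through the origin that meets the ovals at points with $\kappa>0$. Let $a$ be a point of the upper half-plane close to its slope, and put $n(\xi)=(\xi_2-a\xi_1)(\xi_2-\bar a\xi_1)$. The zeros of $n$ on $\Sigma$ are four finite points of $U$ and their conjugates. Let $\mathcal K$ be a conjugation invariant union of small closed discs about them. We may assume that $\mathcal K\cap\Sigma^+\subset U_\delta$.

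For a real polynomial $p$ consider
\[
g(\xi)=n(\xi)^{-2}\,p\bigl(\xi/n(\xi)\bigr).
\]
This function is meromorphic on~$\Sigma$, has poles only at the zeros of~$n$, and is $O(|\xi|^{-4})$ at infinity. The map $\xi\mapsto\xi/n(\xi)$ is a diffeomorphism of $\R^2\setminus\{0\}$, so such functions are dense in the real $C^1$ functions on the outer oval. The set $\{\kappa\le0\}$ is a proper closed subset of that oval. We can therefore fix $p$ so that the counterclockwise arc length derivative of $g$ is at least $1$ on this set.

\textbf{Step (2): The quadratic term.} Let $\theta\in\mathcal K\cap\Sigma^+$ and $u=u_\theta$, so that $\|u\|_{H^3}\le C\eps$. We have $P_c=P+F+\det\Gamma_f$. Integrating~\eqref{eq:eik} and using $\int L_\theta u=0$ gives
\begin{equation}\label{eq:mean}
\int_\Omega\bigl(F+\det\Gamma_f\bigr)\,dx+\int_\Omega\Bigl(\partial_\xi F\cdot\nabla u+\tfrac12P''(\nabla u,\nabla u)\Bigr)dx=O(\eps^3),
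\end{equation}
where all polynomials are evaluated at~$\theta$. On $\R^2$ we have $L_\theta u=-F+O(\eps^2)$ in~$L^2$. By ellipticity the Fourier transform of $\nabla u$ is $-k\hat F(k,\theta)/(k\cdot b(\theta))+O(\eps^2)$ in~$L^2$. Define
\[
B_k(\xi)=\hat F(k,\xi)\hat F(-k,\xi),\qquad Z_k=\partial_k\Bigl(\frac{B_k}{\partial_kP}\Bigr).
\]
By Plancherel's theorem and the symmetry $k\mapsto-k$, the second integral in~\eqref{eq:mean} equals
\[
\frac1{8\pi^2}\int\Bigl(-\frac{\partial_kB_k}{\partial_kP}+\frac{B_k\,\partial_k^2P}{(\partial_kP)^2}\Bigr)dk+O(\eps^3)=-\frac1{8\pi^2}\int Z_k(\theta)\,dk+O(\eps^3).
\]
The first integral is a real polynomial in $\theta$ of degree at most four, and $B_k$ has real coefficients. So for a polynomial $\Pi$ of degree at most four,
\begin{equation}\label{eq:Z}
\int Z_k(\theta)\,dk=\Pi(\theta)+O(\eps^3)\qquad\text{for all }\theta\in\mathcal K.
\end{equation}

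\textbf{Step (3): Residues.} The form $\omega=d\xi_2/\partial_1P=-d\xi_1/\partial_2P$ is holomorphic on~$\Sigma$, and its definition is invariant under rotations of the coordinates. Multiply~\eqref{eq:Z} by $g\omega$ and integrate over~$\partial\mathcal K$. The form $g\Pi\omega$ has no poles outside~$\mathcal K$. Since $Z_k=O(|\xi|^4)$ at the points at infinity, the poles of $gZ_k\omega$ outside $\mathcal K$ lie in~$\Theta(k)$. The residue theorem yields
\begin{equation}\label{eq:res}
\int\sum_{\theta\in\Theta(k)}\Res_\theta(gZ_k\omega)\,dk=O(\eps^3).
\end{equation}

Let $\alpha(k)>0$ and $\theta\in\Theta(k)$. Rotate the coordinates so that $k$ is parallel to the first axis, write $B=B_k$, and denote partial derivatives of $P$ and $B$ by subscripts. At $\theta$ we have $P_1=0$ and $P_2P_{11}\ne0$. The function $t=\xi_1$ is a local coordinate on~$\Sigma$, with $\frac d{dt}=\partial_1-(P_1/P_2)\partial_2$ and $\omega=-dt/P_2$. Hence
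\[
Z_k=\frac d{dt}\Bigl(\frac B{P_1}\Bigr)-\frac{P_{12}}{P_2}\,\frac B{P_1}+\frac{B_2}{P_2}.
\]
Move the $t$-derivative onto $g/P_2$. The two terms containing $P_{12}$ then cancel at~$\theta$, and
\begin{equation}\label{eq:resformula}
\Res_\theta(gZ_k\omega)=\frac{dg}{dt}\,\frac{B}{P_2P_{11}}\Big|_\theta.
\end{equation}

If $\theta$ is concave, choose the first axis along the counterclockwise tangent. Then $P_2P_{11}=-\kappa|\nabla P|^2>0$ and $B=|\hat F(k,\theta)|^2$. By Step (1) the residue is at least $C^{-1}|\hat F(k,\theta)|^2$.

If $\theta$ is accessible, then \eqref{eq:alpha}, \eqref{eq:resformula} and Lemma~\ref{lem:accessible} bound the residue by
\[
C\eps^{2+\gamma/5}\alpha(k)^{-2/3}(1+|k|)^{-5/2},
\]
which is integrable over~$\R^2$. Now~\eqref{eq:res} gives the claimed bound for the concave points, and Lemma~\ref{lem:accessible} gives it for the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
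For $N>6$, Sobolev embedding and interpolation give
\begin{equation}\label{eq:interp}
\eps\le C\|f\|_{H^6}\le C_{N,M}\|f\|_{L^2}^{1-6/N}.
\end{equation}
In particular $\eps\to0$ as $\eps_0\to0$. Suppose that $\eps>0$, and let $0<\alpha_0<1$. We use Proposition~\ref{prop:twelve} and Lemma~\ref{lem:concave} where $\alpha(k)\ge\alpha_0$, and~\eqref{eq:decay} elsewhere. This gives
\[
\|f\|_{L^2}^2\le C\alpha_0^{-m_1}\eps^{2+\gamma/5}+C\alpha_0\eps^2.
\]
With $\alpha_0=\eps^{\gamma/(10m_1)}$ we obtain $\|f\|_{L^2}\le C\eps^{1+\gamma'}$, where $\gamma'>0$ depends only on~$c_0$. Fix $N$ so that $s=(1+\gamma')(1-6/N)>1$. Then~\eqref{eq:interp} gives $\eps\le C_{N,M}\eps^s$, which is impossible when $\eps_0$ is small. Hence $f=0$.
\end{proof}

\section{Slowly varying analytic media}\label{sec:analytic}

For analytic media the travel time itself can be continued along the slowness curve.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
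Choose a short closed arc $I\subset\partial\Omega$ with $\alpha(x)>0$ for $x\in I$. Remove from $\Sigma$ the points at infinity, the flexes and the zeros of $b\cdot b$. This finite set meets neither the inner oval nor $\Theta(x)$ for $x\in I$. Let $V$ be a connected, relatively compact open subset of the remaining surface that contains all these sets. For $x\in I$ and $\theta\in V$ put
\[
t=-\frac{2\,x\cdot b(\theta)}{b(\theta)\cdot b(\theta)},\qquad y=x+t\,b(\theta).
\]
Then $y\cdot y=1$, and $t=0$ exactly when $\theta\in\Theta(x)$. Choose $R$ so that all the segments from $x$ to $y$ lie in the ball of radius~$R-1$.

Let $f=c_2-c_1$ and $c^s=c_1+sf$ for $0\le s\le1$. We look for a complex ray $X(\sigma)=x+tY(\sigma)$, $0\le\sigma\le1$, from $x$ to $y$. It should satisfy, for some $\nu\in\C$,
\[
Y'=\nu\,\partial_\xi P_{c^s}(X,\xi),\quad \xi'=-\nu t\,\partial_xP_{c^s}(X,\xi),\quad P_{c^s}(X,\xi)=0,\quad Y(0)=0,\quad Y(1)=b(\theta).
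\]
For the constant field $c_0$ a solution is $\xi=\theta$, $\nu=1$. The Jacobian of $(\xi,\nu)\mapsto(\nu b(\xi),P(\xi))$ is invertible there, because $\theta$ is not a flex. For small $\eps$ the implicit function theorem gives a unique nearby solution. It is holomorphic in $\theta\in V$ and differs from the unperturbed one by $O(\eps)$.

Let $\mathcal T_s(\theta)=\int\xi\cdot dX$. If $\theta$ is on the inner oval, then $\mathcal T_s=\pm d_{c^s}(x,y)$, with a sign independent of~$s$. So $\mathcal T_0=\mathcal T_1$ on the oval, and hence on~$V$. The ray is a critical point of $\int(\xi\cdot X'-\nu tP_{c^s})\,d\sigma$, so $\partial_s\mathcal T_s=-\nu t\int\partial_sP_{c^s}\,d\sigma$. Write $\dot P^s_h$ for the derivative of the slowness polynomial at the tensor $c^s(X)$ in the direction~$h$. Dividing by $t$ we get
\begin{equation}\label{eq:pseudo}
\int_0^1\!\!\int_0^1\nu\,\dot P^s_{f(X)}(\xi)\,d\sigma\,ds=0\qquad\text{for all }x\in I,\ \theta\in V.
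\end{equation}

For $\theta\in\Theta(x)$ we have $X\equiv x$, and~\eqref{eq:pseudo} gives $|\dot P_{f(x)}(\theta)|\le C\eps|f(x)|$. By Proposition~\ref{prop:twelve}, $f=0$ on $I$ if $\eps$ is small.

Suppose that $f\not\equiv0$. Near an interior point of $I$ we can then write $f=\varrho^mh$, where $\varrho(x)=1-x\cdot x$, $m\ge1$, and $h$ is holomorphic and not identically zero on~$I$. The function $\varrho(X(\sigma))$ vanishes at $\sigma=0,1$, and its second derivative is $-2t^2(Y'\cdot Y'+X\cdot Y''/t)$. Let $\theta\to\theta_*\in\Theta(x)$. By the ray equations $Y'\to b(\theta_*)$, and $Y''/t$ tends to a vector of size $O(\eps)$ that is independent of~$\sigma$. Therefore
\[
t^{-2}\varrho(X(\sigma))\to\sigma(1-\sigma)\beta_s,\qquad \beta_s=b(\theta_*)\cdot b(\theta_*)+O(\eps).
\]
The number $\beta_s$ depends on $c^s$ only through its first order jet at~$x$, so it is independent of $s$ when $m\ge2$. Thus $\int_0^1\beta_s^m\,ds\ne0$ for every $m\ge1$. The limits of $\nu$ and $\xi$ are independent of $s$ and~$\sigma$, because $f(x)=0$. Divide~\eqref{eq:pseudo} by $t^{2m}$ and pass to the limit. We obtain $|\dot P_{h(x)}(\theta_*)|\le C\eps|h(x)|$ with $C$ independent of~$m$. Proposition~\ref{prop:twelve} gives $h=0$ on~$I$, a contradiction.
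\end{proof}

\section{Invisible inclusions in isotropic media}\label{sec:invisible}

\begin{proof}[Proof of Theorem~\ref{thm:invisible}]
Let $\bar a_1>\bar a_2>0$ be the squared wave speeds of~$c_0$. Put $r=|x|$ and $E(r)=t\chi(r)$, where $0\ne\chi\in C_c^\infty((\frac14,\frac12))$ and $t\ne0$ is small. For functions $a_i(r)$ close to $\bar a_i$, define $c$ in the orthonormal polar frame by
\[
c_{11}=c_{22}=a_1,\quad c_{33}=a_2,\quad c_{13}=c_{23}=0,\quad c_{12}=-a_2+\sqrt{(a_1-a_2)^2+a_1a_2E}.
\]
This tensor is isotropic where $E=0$. If $\xi_r,\xi_\phi$ are the components of $\xi$ in this frame, then
\[
P_c=(a_1|\xi|^2-1)(a_2|\xi|^2-1)-a_1a_2E\,\xi_r^2\xi_\phi^2.
\]
The two quartics of Lemma~\ref{lem:nonsing} are $a_1a_2(|\xi|^4-E\xi_r^2\xi_\phi^2)$ and $(a_1-a_2)^2|\xi|^4+4a_1a_2E\xi_r^2\xi_\phi^2$. For small $E\ne0$ neither has a repeated factor. The second equals $(\lambda_+-\lambda_-)^2$, so $\lambda_+$ is not a quadratic form. This gives~(3).

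Put $s_i=r^2/a_i$, $y=(r\xi_\phi)^2$ and $z=(r\xi_r)^2$. The quantity $y$ is constant along rays, and $P_c=0$ reads $(z+y-s_1)(z+y-s_2)=Eyz$. For the $i$th wave the solution is
\[
z=(s_i-y)(1+K_i)^2,\qquad 0\le y\le s_i.
\]
Here $K_i=0$ where $E=0$, and for $r\ge\frac14$ it is a smooth function of $(s_1,s_2,E,y)$. A ray with $y>0$ turns once, at $s_i=y$. Define its radial action $S_i=\int\sqrt z\,dr/r$ from the turning point to the boundary. With $p=\sqrt y$, the ray sweeps the angle $-2\,dS_i/dp$ and has travel time $2S_i-2p\,dS_i/dp$. So if (1) holds, then (2) follows once $S_1$ and $S_2$ agree with those of~$c_0$. The rays with $y=0$ follow by continuity.

We specify $s_i(r)$, and thereby $a_i$, through the inverse functions
\[
r_i(s)=(s/\bar s_i)^{1/2}\exp\Bigl(-\int_s^{\bar s_i}n_i\Bigr),\qquad \bar s_i=1/\bar a_i,
\]
where $n_i\in C([0,\bar s_i])$ is small. The tensor $c_0$ corresponds to $n_i=0$ and $E=0$. Put $k_i(s,y)=K_i\cdot(\frac1{2s}+n_i(s))$, with $K_i$ evaluated at the radius~$r_i(s)$. The actions agree if and only if
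\begin{equation}\label{eq:abel}
\int_y^{\bar s_i}\sqrt{s-y}\,\bigl(n_i(s)+k_i(s,y)\bigr)\,ds=0\qquad\text{for all }y.
\end{equation}
Multiply by $(y-\eta)^{-1/2}$, integrate over $y>\eta$, and differentiate twice in~$\eta$. These operations are injective here, so~\eqref{eq:abel} is equivalent to
\begin{equation}\label{eq:volterra}
n_i(\eta)=-k_i(\eta,\eta)-\frac2\pi\int_\eta^{\bar s_i}\partial_\eta^2\Bigl[(s-\eta)\int_0^1\sqrt{\tfrac{1-\sigma}\sigma}\;k_i\bigl(s,\eta+\sigma(s-\eta)\bigr)\,d\sigma\Bigr]ds.
\end{equation}

Only derivatives of $k_i$ in its second variable occur. These are $O(t)$, and they have Lipschitz constant $O(t)$ as functions of $(n_1,n_2)$ in the supremum norm. Hence~\eqref{eq:volterra} has a continuous solution of size $O(t)$ by the contraction principle.

If $n_1,n_2\in C^j$, then $K_i$ is $C^{j+1}$ in~$s$, and~\eqref{eq:volterra} expresses $(1+K_i|_{s=y=\eta})\,n_i(\eta)$ as a $C^{j+1}$ function. By induction $n_i$ is smooth on $[0,\bar s_i]$ and is $O(t)$ in every $C^j$ norm. Since $r_i^2/s$ is then smooth and positive, $a_i$ is a smooth function of~$r^2$. So $c$ is smooth at the origin, and $c\to c_0$ in $C^\infty$ as $t\to0$. Finally $k_i(s,\cdot)=0$ when $r_i(s)\ge\frac12$. By~\eqref{eq:volterra} also $n_i=0$ there, which gives~(1).
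\end{proof}

\appendix
\section{Analyticity in the direction variable}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:carleman}]
Let $K$ be a large constant and $m\ge8$ an integer. In this proof
\[
D=-i\partial_\varphi,\qquad \jb n=(K^2m^2+n^2)^{1/2},\qquad \psi(n)=\log\jb n,\qquad \eta=\eps_1+K^{-1}.
\]
Note that $|m\psi'|\le K^{-1}$. Norms are those of $L^2(\Omega\times\mathbb S^1)$, and
\[
\tn V^2=\|V\|^2+\|\jb D^{-1}\nabla_xV\|^2.
\]
Until the last step, constants are independent of $m$, $K$ and~$\eps_1$.

\textbf{Step (1): A calculus.} We say that $B=\sum_{\ell\in\mathbb Z}e^{i\ell\varphi}b_\ell(x,D)$ has order $j$ and size $\mu$ if
\[
|b_\ell|+|\nabla_xb_\ell|+\jb n|\partial_nb_\ell|\le C_M\,\mu\,(1+|\ell|)^{-M}\jb n^j\qquad\text{for every }M.
\]
The identity $b(D)e^{i\ell\varphi}=e^{i\ell\varphi}b(D+\ell)$ shows that adjoints have the same order and size. It also shows that a commutator gains one power of $\jb D^{-1}$ in operator norm.

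Let $\mathcal S(\mu)$ consist of the operators $B_0+B_1\partial_1+B_2\partial_2$, where $B_0$ has order~$0$, the operators $B_1,B_2$ have order $-1$ and do not depend on~$x$, and all three have size~$\mu$. Let $X'=X+\frac12\partial_\varphi A$, which is formally skew-adjoint. Take $B\in\mathcal S(\mu)$, $B'\in\mathcal S(1)$ and $V\in C_c^\infty(\Omega\times\mathbb S^1)$. Expanding the commutators and integrating by parts once in $x$ gives
\begin{equation}\label{eq:calc}
\begin{aligned}
\|BV\|&\le C\mu\tn V, & |([B,X'-v\cdot\nabla]V,V)|&\le C\mu\eps_1\tn V^2,\\
|([B,v\cdot\nabla]V,V)|&\le C\mu\tn V^2, & |([B,B']V,V)|&\le C\mu(Km)^{-1}\tn V^2.
\end{aligned}
\end{equation}

\textbf{Step (2): Conjugation.} Let $\Omega\subset\{|x|<R\}$, $\beta=1/(8R^2)$ and $\mathcal E=e^{m\beta|x|^2/2}\jb D^m$. Conjugation by $\mathcal E$ replaces $\partial_j$ by $\partial_j-m\beta x_j$ and $e^{i\ell\varphi}$ by $e^{i\ell\varphi}e^{m(\psi(D+\ell)-\psi(D))}$. The last factor is at most $e^{|\ell|/K}$, and the Fourier coefficients of $A$ are $O(\eps_1e^{-\rho|\ell|})$. So for large $K$, conjugation changes $A$ by $m$ times an operator of order $-1$ and size~$\eps_1$. By Taylor's formula it changes $v$ by $-im\psi'(D)v'$, up to $m$ times an operator of order $-1$ and size~$K^{-1}$. With $Y=-iv'\cdot\nabla$ we obtain
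\[
\mathcal P:=\mathcal EX\mathcal E^{-1}=X'+mS,\qquad S-S_0\in\mathcal S(\eta),\qquad S_0=\psi'(D)Y-\beta\,x\cdot v.
\]

\textbf{Step (3): The estimate.} Let $S'$ and $S''$ be the symmetric and skew parts of~$S$. Both $S'-S_0$ and $S''$ lie in $\mathcal S(\eta)$. By~\eqref{eq:calc},
\begin{align*}
\|\mathcal PV\|^2&\ge m^2\|S'V\|^2+m([S',X']V,V)+m^2([S',S'']V,V)\\
&\ge m\Bigl(4\|S_0V\|^2+\re([S_0,v\cdot\nabla]V,V)-C\eta\tn V^2\Bigr).
\end{align*}
Up to an operator of order $-3$ we have $[\psi'(D),v]=-i\psi''(D)v'$, and $\psi''=\jb n^{-2}-2\psi'^2$. Therefore
\[
\re([S_0,v\cdot\nabla]V,V)\ge\beta\|V\|^2+\|\jb D^{-1}YV\|^2-2\|\psi'(D)YV\|^2-C\eta\tn V^2.
\]
By the choice of $\beta$ we have $2\|\psi'(D)YV\|^2\le4\|S_0V\|^2+\frac\beta2\|V\|^2$. Hence
\[
\|\mathcal PV\|^2\ge m\Bigl(\tfrac\beta2\|V\|^2+\|\jb D^{-1}YV\|^2-C\eta\tn V^2\Bigr).
\]
The remaining $x$-derivative is controlled by the formula for~$\mathcal P$, which gives
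\[
\|\jb D^{-1}v\cdot\nabla V\|\le(Km)^{-1}\|\mathcal PV\|+C\eta\tn V.
\]
Since $\nabla=v\,(v\cdot\nabla)+iv'Y$, we conclude that $m\tn V^2\le C\|\mathcal PV\|^2$ once $\eta$ is small.

\textbf{Step (4): Conclusion.} Fix such $K$ and~$\eps_1$. By density the estimate applies to $V=\mathcal Ez$, which is smooth and vanishes on $\partial\Omega\times\mathbb S^1$. Cauchy estimates give $\|\mathcal Er\|\le(Cm)^m\sup|r|$. So the Fourier coefficients of $z$ satisfy
\[
\|z_n\|_{H^1(\Omega)}\le(Cm)^m\jb n^{1-m}\sup|r|\qquad\text{for all }m\ge8.
\]
Take $m=8$ for bounded $n$, and otherwise let $m$ be the integer part of $|n|/(eC)$. This gives $\|z_n\|_{H^1}\le Ce^{-2\rho_1|n|}\sup|r|$ for some $\rho_1>0$, which proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} J.~Bohr and G.~P. Paternain, \emph{The transport Oka--Grauert principle for simple surfaces}, arXiv:2108.05125.
\bibitem{dHILS} M.~V. de Hoop, J.~Ilmavirta, M.~Lassas and T.~Saksala, \emph{Determination of a compact Finsler manifold from its boundary distance map and an inverse problem in elasticity}, Comm. Anal. Geom. 31 (2023), 1693--1747.
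\bibitem{dHILV} M.~V. de Hoop, J.~Ilmavirta, M.~Lassas and A.~V\'arilly-Alvarado, \emph{Reconstruction of generic anisotropic stiffness tensors from partial data around one polarization}, arXiv:2307.03312.
\bibitem{dHUV} M.~V. de Hoop, G.~Uhlmann and A.~Vasy, \emph{Recovery of material parameters in transversely isotropic media}, Arch. Ration. Mech. Anal. 235 (2020), 141--165.
\bibitem{He} G.~Herglotz, \emph{\"Uber das Benndorfsche Problem der Fortpflanzungsgeschwindigkeit der Erdbebenstrahlen}, Phys. Z. 8 (1907), 145--147.
\bibitem{IKK} J.~Ilmavirta, P.~Kirkkopelto and A.~Kykk\"anen, \emph{Horizontal and vertical regularity of elastic wave geometry}, arXiv:2511.16466.
\bibitem{ISS} J.~Ilmavirta, T.~Saksala and H.~Schl\"uter, \emph{Travel time tomography for elliptically anisotropic elastic planar media}, arXiv:2610.13747.
\bibitem{ISY} J.~Ilmavirta, T.~Saksala and L.~Yan, \emph{Rigidity of homogeneous Lam\'e systems}, arXiv:2602.08860.
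\bibitem{ISSW} J.~Ilmavirta, M.~Salo, H.~Schl\"uter and D.~Windisch, \emph{Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map}, arXiv:2611.04856.
\bibitem{Iv} S.~Ivanov, \emph{Local monotonicity of Riemannian and Finsler volume with respect to boundary distances}, Geom. Dedicata 164 (2013), 83--96.
\bibitem{Kl} F.~Klein, \emph{Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve}, Math. Ann. 10 (1876), 199--209.
\bibitem{LZ} K.~Lam and H.~Zhou, \emph{Conformal boundary rigidity for simple Finsler metrics}, arXiv:2609.09527.
\bibitem{LMOSZ} M.~Lassas, S.~Ma, L.~Oksanen, M.~Salo and J.~Zhai, \emph{Determination of an anisotropic perturbation in elastic inverse scattering}, arXiv:2604.27390.
\bibitem{No} R.~G. Novikov, \emph{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. 40 (2002), 145--167.
\bibitem{PS} G.~P. Paternain and M.~Salo, \emph{Carleman estimates for geodesic X-ray transforms}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
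\bibitem{PU} L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005), 1093--1110.
\bibitem{SU} P.~Stefanov and G.~Uhlmann, \emph{Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal. 256 (2009), 2842--2866.
\bibitem{SUV} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021), 1--95.
\bibitem{Wa} C.~T.~C. Wall, \emph{Duality of real projective plane curves: Klein's equation}, Topology 35 (1996), 355--362.
\bibitem{Zou} Y.~Zou, \emph{Partial global recovery in the elastic travel time tomography problem for transversely isotropic media}, Ann. Inst. Fourier 74 (2024), 2077--2139.
\end{thebibliography}

\end{document}
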